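\documentclass[aps,pra,amsmath,amssymb]{revtex4-2}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}

\begin{document}

\title{Deep Strong Coupling of a Qubit with a Nonlinear Resonator:\\
Decoupling Laws and a Saturable Rabi Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a qubit decouples from a nonlinear resonator as the normalized coupling $\eta$ grows, at fixed qubit frequency and fixed nonlinearity. The three gauge-invariant Rabi models of Mauceri \emph{et al.} all end in degenerate doublets, but we prove that they follow three different laws. The splitting falls as $e^{-c\eta^3}$ for a quartic electric-field term and as $e^{-2\eta^2}$ for a Kerr term. For a quartic vector-potential term it oscillates under an envelope $e^{-c\eta^{3/2}}$, and the ground state changes parity infinitely often. We then keep the nonlinear medium as a quantum system and prove that the ground-state gap is at least $e^{-2\eta^2}$, up to a power of $\eta$. Hence no polynomial in the electric field describes a nonlinear dielectric in this limit, even when the gauge principle is satisfied. We obtain the two leading terms of the logarithm of the gap for the full anharmonic polariton model, and give a gauge-invariant single-mode model that reproduces both terms as well as the level shift.
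\end{abstract}

\maketitle

\section{Introduction}

A two-level system coupled to one bosonic mode is described by the quantum Rabi model (QRM) \cite{Braak,Kockum}. Superconducting circuits reach the deep strong coupling regime of this model, where the coupling exceeds the mode frequency \cite{Yoshihara}. The levels then pair into doublets of opposite parity. To first order in the qubit frequency, each splitting is an overlap of displaced oscillator states \cite{Irish,Ashhab}.

One can generalize the QRM by making the resonator anharmonic. Such systems have been treated with perturbative and other approximate methods \cite{Vierheilig,Santos}. At large coupling they inherit the gauge problem of the two-level truncation \cite{DeBernardis,Stokes}, which is removed by a generalized minimal coupling \cite{DiStefano,Gustin}.

Mauceri, Mercurio, Savasta and Di Stefano \cite{Mauceri} applied this coupling to three nonlinear resonators. They selected the one with a quartic electric-field term by starting from an anharmonic polariton model and discarding one polariton. They also found that all three spectra approach that of the bare resonator, each level occurring twice. Their argument drops the qubit energy, so it gives neither the shifts nor the splittings. The reduction to one polariton was made before the qubit was added, and its validity at large coupling was left open.

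For a harmonic resonator the decoupling limit is a theorem \cite{Hirokawa15,HMS}, with extensions to many modes \cite{DamMoller} and to anisotropic coupling \cite{HHL}. The ground state of the ordinary QRM never crosses \cite{HH}. Tunneling between crossing potentials has been analyzed semiclassically for systems of second-order equations \cite{Pettersson,Assal}. Oscillating splittings are known for spins \cite{Garg}, driven oscillators \cite{Marthaler} and magnetic double wells \cite{Buck}. We know of no earlier determination of the large-coupling splittings for a nonlinear resonator at fixed qubit frequency.

Here we derive these splittings for every doublet of the three models of Ref.~\cite{Mauceri}, and for two wider families. We then treat the microscopic model with both polaritons retained. We will see that none of the three effective models follows its decoupling law, and that a model which includes the saturation of the medium does. The results are stated in Sec.~\ref{sec:spectra} and proved in the Appendices.

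\section{Polynomial models for the nonlinear resonator}\label{sec:poly}

We set $\hbar=\omega_c=1$ and use the quadratures $\hat X=\hat a+\hat a^\dagger$ and $\hat y=i(\hat a^\dagger-\hat a)/2$. The first is proportional to the vector potential and the second to its conjugate field. In the $y$ representation,
\begin{equation}
\hat X=i\partial_y,\qquad \hat N=\hat a^\dagger\hat a=-\tfrac14\partial_y^2+y^2-\tfrac12 .
\end{equation}
The resonators of Ref.~\cite{Mauceri} are
\begin{align}
\hat h_-&=\hat N+\tfrac{J}{6}(\hat a^\dagger-\hat a)^4=\hat N+\tfrac83J\hat y^4,\\
\hat h_+&=\hat N+\tfrac{J}{6}\hat X^4,\\
\hat h_K&=\hat N+J\hat N(\hat N-1).
\end{align}
We allow any $J>0$ in $\hat h_\pm$, and $0<J\le1/2$ in $\hat h_K$.

Higher-order susceptibilities are covered by
\begin{equation}
\hat h_V=\tfrac14\hat X^2+V(\hat y),
\end{equation}
where $V$ is a real even polynomial of degree $2r\ge4$ with positive leading coefficient. This family contains $\hat h_-$. We also consider
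\begin{equation}
\hat h_{\rm mix}=\hat N+g_1\hat X^4+g_2\hat X\hat y^2\hat X+g_3\hat y^4,
\qquad g_1,g_3>0,\quad 0\le g_2<2\sqrt{g_1g_3},
\end{equation}
which includes every proper mixture of the nonlinearities of $\hat h_+$ and $\hat h_-$.

We denote the eigenvalues of a resonator by $e_0\le e_1\le\dots$ and its real normalized eigenfunctions by $\phi_n$. All our statements concern nondegenerate $e_n$. This is no restriction for $\hat h_K$, or for $\hat h_V$ and $\hat h_+$, which are one-dimensional Schr\"odinger operators in $y$ or $X$. The ground level of $\hat h_{\rm mix}$ is nondegenerate at least when its vacuum expectation $3g_1+\frac34g_2+\frac3{16}g_3$ is below $1$, because $\hat h_{\rm mix}\ge\hat N$ gives $e_1\ge1$.

\section{Microscopic model of the nonlinear resonator}\label{sec:micro}

Consider a dielectric with finitely many coordinates $q=(q_1,q_2,\dots)$, polarization $P(q)$ and potential $W(q)$. In the dipole gauge, the cavity mode and the medium are described by
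\begin{equation}\label{eq:hM}
\hat h_M=\tfrac14\hat X^2+[\hat y-P(q)]^2-\sum_iD_i\partial_{q_i}^2+W(q),\qquad D_i>0 .
\end{equation}
Here $P$ is a real odd polynomial and $W$ is a real even polynomial, with $W\ge c(|q|^2+P^2)-C$ for some $c,C>0$. The ground level is nondegenerate and $\phi_0>0$.

The anharmonic polariton model of Ref.~\cite{Mauceri}, with matter frequency $\omega_b$, is a special case up to an additive constant. We call it $\hat h_{\rm pol}$. It has one coordinate, $q=-(\hat b+\hat b^\dagger)$, and
\begin{equation}
P=\lambda q,\qquad D=\omega_b,\qquad W=\tfrac14\omega_bq^2+\tfrac16J_bq^4,\qquad \lambda,\omega_b,J_b>0 .
\end{equation}

To eliminate the medium without expanding in its anharmonicity, we use the Born--Oppenheimer construction. Let $\mathcal E(y)$ be the lowest eigenvalue of $\hat h_M-\hat X^2/4$ at a fixed value of $y$, and set
\begin{equation}
\hat h_{\rm ad}=\tfrac14\hat X^2+\mathcal E(\hat y).
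\end{equation}
The function $\mathcal E(y)-y^2$ is even. It is also concave, being an infimum of affine functions of $y$. Therefore
\begin{equation}\label{eq:concave}
\mathcal E(y)\le\mathcal E(0)+y^2
\end{equation}
for every medium.

For the polariton model with $J_b=0$, the medium is in a Gaussian state centered at $q=\lambda y/(\lambda^2+\omega_b/4)$. The first-order correction in $J_b$ thus adds a positive $y^4$ term to $\mathcal E$. After rescaling, this gives a resonator of the form $\hat h_-$. However, a positive $y^4$ term violates Eq.~(\ref{eq:concave}) at large fields. The exact function obeys
\begin{equation}\label{eq:E}
0\le\mathcal E(y)-y^2+\alpha|y|^{4/3}\le C(1+|y|^{2/3}),\qquad
\alpha=\tfrac32\lambda\xi,\quad \xi=(3\lambda/J_b)^{1/3}.
\end{equation}
Indeed, $-2\lambda yq+J_bq^4/6$ has its minimum $-\alpha|y|^{4/3}$ at $q=\xi y^{1/3}$. The remaining terms are nonnegative, which gives the lower bound. An even trial function of fixed shape, translated to this minimum, gives the upper bound. The induced polarization grows more slowly than the field, so the medium saturates.

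\section{Nonlinear-resonator Rabi models and their parity sectors}

We couple a qubit of frequency $\omega_q=2\Delta>0$ to any of these resonators by the gauge-invariant rule of Refs.~\cite{DiStefano,Mauceri},
\begin{equation}\label{eq:H}
\hat{\mathcal H}_D=\hat{\mathcal U}^\dagger\hat h\,\hat{\mathcal U}+\Delta\hat\sigma_z,
\qquad \hat{\mathcal U}=e^{i\eta\hat\sigma_x\hat X}.
\end{equation}
For $\hat h_M$, this means that the qubit and the medium couple to the same mode of the vector potential, with no direct electrostatic interaction between them. For $\hat h_{\rm ad}$ we obtain the saturable Rabi model
\begin{equation}\label{eq:new}
\hat{\mathcal H}_D^{\rm ad}=\tfrac14\hat X^2+\mathcal E(\hat y+\eta\hat\sigma_x)+\tfrac12\omega_q\hat\sigma_z .
\end{equation}

The Coulomb-gauge form of Eq.~(\ref{eq:H}) is $\hat h+\Delta e^{2i\eta\hat\sigma_x\hat X}\hat\sigma_z$. It conserves the parity $s=\pm1$ of $\hat\sigma_z\hat\Pi$, where $\hat\Pi$ inverts all resonator coordinates. Let $|\pm\rangle$ be the eigenstates of $\hat\sigma_x$, with $\hat\sigma_z|\pm\rangle=|\mp\rangle$. A state of parity $s$ has the form $u|+\rangle+s\hat\Pi u|-\rangle$, and the Hamiltonian acts on $u$ as
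\begin{equation}\label{eq:sector}
\hat h+s\Delta\hat R,\qquad (\hat Ru)(y,q)=u(2\eta-y,-q).
\end{equation}
The variable $q$ is absent in the single-mode models. We write $E_{0,s}\le E_{1,s}\le\dots$ for the eigenvalues in sector $s$, and define the signed doublet splitting
\begin{equation}
\delta_n(\eta)=E_{n,+1}-E_{n,-1}.
\end{equation}
The sign of $\delta_0$ fixes the parity of the ground state. At large $\eta$, $|\delta_0|$ is the gap above it.

\section{Energy spectra in the deep strong coupling limit}\label{sec:spectra}

All limits are taken as $\eta\to\infty$ with $n$, $\omega_q$ and the resonator fixed. We do not assume that $\omega_q$ is small. The symbol $\sim$ means that the ratio of the two sides tends to $1$.

\subsection{Level shifts}

For every resonator above, $E_{n,s}\to e_n$. Appendix~\ref{app:dec} proves this and gives the rate
\begin{equation}\label{eq:shift}
E_{n,s}-e_n\sim-\frac{\omega_q^2}{4\Lambda(2\eta)} .
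\end{equation}
Here $\Lambda(y)$ is the leading monomial of $V$ for $\hat h_V$, it is $Jy^4$ for $\hat h_K$, and it is $g_3y^4$ for $\hat h_{\rm mix}$. It is $y^2$ for $\hat h_+$, for $\hat h_{\rm pol}$, and for the model $\hat h_{\rm ad}$ built from $\hat h_{\rm pol}$.

\subsection{Splittings of the polynomial models}

The splitting is smaller than the shift by more than any power of $\eta$. An ordinary perturbative error bound therefore says nothing about its size or sign. Nevertheless, Appendix~\ref{app:split} proves for all models of Sec.~\ref{sec:poly} that
\begin{equation}\label{eq:overlap}
\delta_n=\omega_q\int\phi_n(y)\phi_n(2\eta-y)\,dy+O\!\left(\frac{\ln^2\eta}{\eta}\,I_n(\eta)\right).
\end{equation}
The function $I_n$, defined in Eq.~(\ref{eq:I}), is the nonoscillating envelope of the integral. The integral is evaluated in Appendix~\ref{app:tails}. For the three models of Ref.~\cite{Mauceri} the result is
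\begin{align}
\hat h_-:\quad&\delta_n\sim\omega_qC_n\,\eta^{-5/2}\exp\!\Big[-\frac1{2J}\Big(1+\frac83J\eta^2\Big)^{3/2}\Big],\label{eq:minus}\\
\hat h_+:\quad&\delta_n=\omega_qC_n\,\eta^{-5/4}e^{-\Gamma_+(\eta)}\big\{\cos[\Gamma_-(\eta)+\vartheta_n]+o(1)\big\},\label{eq:plus}\\
\hat h_K:\quad&\delta_n\sim\omega_q\frac{(2\eta)^{2n}}{n!}\,e^{-2\eta^2},\label{eq:kerr}
\end{align}
where
\begin{equation}
\Gamma_\pm(\eta)=\frac{2\sqrt2}{3}\beta\eta^{3/2}\pm\frac{\sqrt2}{8}\beta^3\eta^{1/2},\qquad\beta=(6/J)^{1/4}.
\end{equation}
The constants $C_n>0$ and $\vartheta_n$ differ from model to model. They are fixed by the tail of $\phi_n$ and do not depend on $\omega_q$.

For the two wider families we find
\begin{align}
\hat h_V:\quad&\delta_n\sim\omega_qC_n\,\eta^{-(3r-1)/2}\exp\!\Big[-4\int_{y_0}^\eta\sqrt{V(y)}\,dy\Big],\label{eq:V}\\
\hat h_{\rm mix}:\quad&\delta_n=\omega_qC_n\,\eta^{-3-2\R\tau}e^{-\eta^2\R z}
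\big\{\cos[\eta^2\I z+2\I\tau\ln\eta+\vartheta_n]+o(1)\big\}.\label{eq:mix}
\end{align}
Here $y_0$ is a fixed point beyond the real zeros of $V$, and
\begin{equation}\label{eq:z}
g_1z^4-g_2z^2+g_3=0,\quad \R z>0,\quad\I z>0,\qquad
\tau=\frac{z^2-4}{8z(2g_1z^2-g_2)} .
\end{equation}

Since $\delta_n$ is continuous in $\eta$, Eqs.~(\ref{eq:plus}) and (\ref{eq:mix}) imply infinitely many exact crossings within each doublet. For $\hat h_+$ there are at least $[1+o(1)]\Gamma_-(\eta)/\pi$ of them below $\eta$. In particular, an arbitrarily small $\hat X^4$ term makes the ground state change parity infinitely often, whereas it never does so at $J=0$ \cite{HH}. The slow decay in Eq.~(\ref{eq:plus}) is also consistent with the later onset of decoupling seen numerically for $\hat h_+$ in Ref.~\cite{Mauceri}.

\subsection{Gap of the microscopic and saturable models}

Appendix~\ref{app:gap} proves the following statements.

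(i) For every medium of the form (\ref{eq:hM}), $\delta_0>0$ at all couplings. Moreover, there is a constant $C$ such that, for large $\eta$,
\begin{equation}\label{eq:floor}
\delta_0\ge\eta^{-C}e^{-2\eta^2}.
\end{equation}

(ii) If the medium saturates, in the sense that $P^2/W\to0$ as $|q|\to\infty$, then $\ln\delta_0\sim-2\eta^2$. The exponent in Eq.~(\ref{eq:floor}) is thus optimal.

(iii) For the polariton model with any $\lambda,\omega_b,J_b>0$,
\begin{equation}\label{eq:pol}
\ln\delta_0=-2\eta^2+\frac94\Big(\frac{3\lambda^4}{J_b}\Big)^{1/3}\eta^{4/3}+O(\eta).
\end{equation}

(iv) Statements (i)--(iii) remain true when the microscopic model is replaced by the corresponding single-mode model (\ref{eq:new}).

\begin{table}[ht]
\caption{Large-coupling behavior of the lowest doublet.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Resonator & $(e_0-E_{0,s})/\omega_q^2$ & Logarithm of the envelope of $\delta_0$ & Crossings\\ \hline
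$\hat h_-$ & $3/(512J\eta^4)$ & $-\frac89\sqrt{6J}\,\eta^3+O(\eta)$ & none\\
$\hat h_+$ & $1/(16\eta^2)$ & $-\frac{2\sqrt2}{3}\beta\eta^{3/2}+O(\eta^{1/2})$ & infinitely many\\
$\hat h_K$ & $1/(64J\eta^4)$ & $-2\eta^2+O(1)$ & none at large $\eta$\\
$\hat h_{\rm pol}$ and its $\hat h_{\rm ad}$ & $1/(16\eta^2)$ & $-2\eta^2+\frac32\alpha\eta^{4/3}+O(\eta)$ & none
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the models. By Eqs.~(\ref{eq:minus}) and (\ref{eq:floor}), the gap of $\hat h_-$ is smaller than that of any medium by a factor $e^{-c\eta^3}$. Equation~(\ref{eq:V}) shows that a stable polynomial of higher degree makes the discrepancy worse. The model $\hat h_+$ has ground-state crossings that no medium has. The Kerr model has a Gaussian law, but it misses the $\eta^{4/3}$ term and gives the wrong power for the shift. These are differences in powers of $\eta$ or in sign. They cannot be removed by changing the effective parameters, including a constant rescaling of $\eta$ from the bare mode to the polariton. The saturable model agrees with the polariton model in all three columns.

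\section{Conclusions}

We have obtained the asymptotic shifts and splittings of the gauge-invariant Rabi models with a nonlinear resonator, without expanding in the qubit frequency or in the nonlinearity. The gauge principle ensures that they all decouple. The way they decouple is controlled by the resonator at fields of order $\eta$, where an expansion in powers of the field fails.

For a dielectric, the ground-state gap cannot close faster than the Gaussian law of the empty cavity, up to a power of $\eta$. This excludes the quartic model selected in Ref.~\cite{Mauceri} as a description of its own polariton model at large coupling. Replacing the quartic term by the exact static energy of the medium gives Eq.~(\ref{eq:new}). This model is still single-mode and gauge invariant, and it has the correct shift and the correct two leading terms of $\ln\delta_0$.

Our rates are asymptotic. We have not estimated the coupling at which they set in, and they do not question the use of $\hat h_-$ at moderate fields. We have not determined the $O(\eta)$ term in Eq.~(\ref{eq:pol}), so agreement between the saturable and microscopic gaps is claimed only to that accuracy. As in Ref.~\cite{Mauceri}, the atom has two levels and the empty cavity has one mode.

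\appendix

\section{Decoupling}\label{app:dec}

In the Appendices we omit hats and write $\tilde f=Rf$, $e=e_n$, $\phi=\phi_n$ and $E=E_{n,s}$. The positive constants $c,C$ do not depend on $\eta$, which is large unless stated otherwise.

Each resonator is a real self-adjoint operator with core $C_c^\infty$. This is standard, since it is either a Schr\"odinger operator with confining potential (in $X$ for $h_+$) or a globally elliptic operator. For a suitable $c_0$,
\begin{equation}\label{eq:k}
k:=h+c_0\ge c\,(1-\nabla^2+y^2+|q|^2).
\end{equation}
The eigenfunctions decay faster than any power.

We start with the compactness argument used for the harmonic case \cite{Hirokawa15,HMS}. The operator $k^{-1/2}$ is compact, and $R\to0$ weakly. Hence $Z=k^{-1/2}Rk^{-1/2}$ tends to zero in norm. It is also norm continuous in $\eta$, because $R$ is strongly continuous. As $\pm R\le\|Z\|k$, the min-max principle gives $|E-e|\le\Delta\|Z\|(e+c_0)\to0$. The same principle gives the continuity of $E$ in $\eta$.

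Let $Q=1-|\phi\rangle\langle\phi|$ and $f=k^{-1/2}\tilde\phi$. Applying $k^{-1/2}Q$ to $(h+s\Delta R-E)u=0$ gives
\begin{equation}
T\,k^{1/2}Qu=-s\Delta\langle\phi,u\rangle Qf,\qquad T=Q[1-(E+c_0)k^{-1}+s\Delta Z]Q .
\end{equation}
The operator $T$ converges in norm to $T_\infty=Q[1-(e+c_0)k^{-1}]$. Since $e$ is nondegenerate, $T_\infty$ is invertible on the range of $Q$. Thus $\langle\phi,u\rangle\ne0$, and we can take $u$ real with $\langle\phi,u\rangle=1$. Projecting the eigenvalue equation on $\phi$, we get
\begin{equation}\label{eq:fesh}
k^{1/2}(u-\phi)=-s\Delta T^{-1}Qf,\qquad
E-e=s\Delta\langle\phi,\tilde\phi\rangle-\Delta^2\langle Qf,T^{-1}Qf\rangle .
\end{equation}
Equation~(\ref{eq:k}) implies $k^{-1}\le C(1+y^2)^{-1}$, so $\|f\|\le C/\eta$. Therefore
\begin{equation}\label{eq:apriori}
|E-e|+\|u-\phi\|_{H^1}\le C/\eta .
\end{equation}
For the single-mode models this also gives $\sup|u-\phi|\le C/\eta$.

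For each model in Eq.~(\ref{eq:shift}) we can choose $c_0$ so that $k\ge w(y)\ge1$, with $w(y)\sim\Lambda(y)$ at large $y$. This follows by dropping nonnegative terms and using Eq.~(\ref{eq:E}). For the Kerr model one uses
\[
h_K=J\big(\tfrac1{16}X^4+\tfrac12Xy^2X+y^4-\tfrac34\big)+(1-2J)N .
\]
The Cauchy--Schwarz inequality and $k^{-1}\le w^{-1}$ give
\[
\langle\tilde\phi,k\tilde\phi\rangle^{-1}\le\|f\|^2\le\langle\tilde\phi,w^{-1}\tilde\phi\rangle .
\]
Both bounds are asymptotic to $1/\Lambda(2\eta)$, because $RhR$ is $h$ with $y$ replaced by $y-2\eta$ and $\phi$ decays rapidly. Each overlap $\langle\phi_m,\tilde\phi\rangle$ vanishes faster than any power of $\eta$, so $f/\|f\|\to0$ weakly. Since $T_\infty^{-1}Q-1$ is compact, it follows that $\langle Qf,T^{-1}Qf\rangle\sim\|f\|^2$. Equation~(\ref{eq:fesh}) now yields Eq.~(\ref{eq:shift}).

\section{Tails and overlaps}\label{app:tails}

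In this Appendix and the next, $h$ is one of the models of Sec.~\ref{sec:poly}.

\subsection{Solutions at large field}

We use the following classical result on irregular singular points \cite{Wasow}. For a linear differential equation with polynomial coefficients, a fundamental system of formal solutions at infinity is the asymptotic expansion, along the positive real axis, of a fundamental system of true solutions. The expansions may be differentiated.

For $h_V$, the solutions of $(h-e)f=0$ behave as $y^{-r/2}\exp(\mp2\int^y\sqrt V)$. The energy does not appear because $V^{-1/2}$ is integrable at infinity.

The operators $h_{\rm mix}$ and $h_+$ have the form $g_1\partial^4-\partial\,m\,\partial+y^2+g_3y^4-\frac12$, with $m=\frac14+g_2y^2$. For $h_+$ one has $g_1=\beta^{-4}$ and $g_2=g_3=0$. Substituting $f=\exp(-\int\kappa)$ gives
\[
g_1(\kappa^4-6\kappa^2\kappa'+3\kappa'^2+4\kappa\kappa''-\kappa''')-m\kappa^2+(m\kappa)'+y^2+g_3y^4=e+\tfrac12 .
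\]
Matching descending powers, we find four formal solutions in each case:
\begin{align*}
h_+:\quad&\kappa=\zeta\beta y^{1/2}+\frac{\beta^3}{16\zeta}y^{-1/2}+\frac3{4y}+O(y^{-3/2}),\qquad\zeta^4=-1,\\
h_{\rm mix}:\quad&\kappa=zy+\frac{\tau+3/2}{y}+O(y^{-3}).
\end{align*}
In the second line $(z,\tau)$ runs over the values in Eq.~(\ref{eq:z}), their negatives, and the complex conjugates of both.

The Kerr operator factorizes as $h_K-e=J(N-n)(N+\mu)$, with $\mu=n-1+1/J>0$. The solutions of $Nf=\nu f$ behave as $y^\nu e^{-y^2}$ and $y^{-\nu-1}e^{y^2}$, and we need $\nu=n$ and $\nu=-\mu$.

In each case there is therefore a decaying solution $\varphi_1\sim e^{-\Sigma}$, with $\Sigma$ as follows:
\begin{equation}\label{eq:Sigma}
\begin{array}{llcc}
 &\Sigma(y)&d&p\\ \hline
h_V&2\int_{y_0}^y\sqrt V+\frac r2\ln y&r+1&r\\
h_+&\frac23e^{i\pi/4}\beta y^{3/2}+\frac18e^{-i\pi/4}\beta^3y^{1/2}+\frac34\ln y\quad&3/2&3/2\\
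h_{\rm mix}\quad&\frac12zy^2+(\tau+\frac32)\ln y&2&3\\
h_K&y^2-n\ln y&2&1
\end{array}
\end{equation}
Here $d$ is the leading power in $\Sigma$, and $p$ defines a weight $v(y)=(1+y)^p$ on $y\ge0$. For $h_V$ and $h_K$ we have $\phi=c_1\varphi_1$ with real $c_1\neq0$. For $h_+$ and $h_{\rm mix}$ the decaying solutions are $\varphi_1$ and $\varphi_2=\varphi_1^*$, and every nonzero combination of the growing ones is unbounded. Hence $\phi=2\R(c_1\varphi_1)$, again with $c_1\ne0$.

At large $y$, $\R\Sigma$ is increasing and convex. We can thus choose a convex $S$ on the real line, equal to $0$ for $y\le0$ and to $\R\Sigma$ plus a constant at large $y$. Put $\Phi=e^{-S}$. Then $\Phi$ is nonincreasing, $|\phi|\le C\Phi$ everywhere, and
\begin{equation}\label{eq:sub}
\Phi(y+t)\le\Phi(y)\Phi(t),\qquad v(y+t)\le v(y)v(t)\qquad(y,t\ge0).
\end{equation}

\subsection{A canonical basis}

Let $[f,g](y)$ be the Lagrange form of $h$, that is, the generalized Wronskian satisfying
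\begin{equation}\label{eq:lag}
\partial_y[f,g]=g\,hf-f\,hg .
\end{equation}
It is a nondegenerate antisymmetric bilinear form in the Cauchy data at $y$. It vanishes at $\pm\infty$ on the domain of $h$, because $C_c^\infty$ is a core.

The equation $(h-e)f=0$ has a basis $\varphi_j,\chi_j$, with $j=1$ for $h_V$ and $j=1,2$ otherwise, such that
\begin{equation}\label{eq:basis}
[\varphi_i,\varphi_j]=[\chi_i,\chi_j]=0,\quad[\varphi_i,\chi_j]=\delta_{ij},\qquad
|\varphi_j|\le C\rho_j\Phi,\quad|\chi_j|\le\frac{C}{\rho_jv\Phi}\quad(y\ge0).
\end{equation}
Here each $\rho_j$ is nonincreasing and $0<\rho_j\le1$.

For $h_V$, $h_+$ and $h_{\rm mix}$ we take $\rho_j=1$. The form is constant on solutions, so it vanishes on the decaying ones. These can then be completed to a canonical basis. The bound on $\chi_j$ holds because every solution is $O(1/v\Phi)$.

For $h_K$, let $[\cdot,\cdot]_0$ be the Lagrange form of $N$. If $Nf=\nu f$ and $Ng=\nu'g$, then $[f,g]=\{J(\nu+\nu')+1-J\}[f,g]_0$. The factor in braces vanishes for $(\nu,\nu')=(n,-\mu)$, and equals $\pm J(n+\mu)\ne0$ when $\nu=\nu'$ is $n$ or $-\mu$. We take $\varphi_1,\chi_1$ with $\nu=n$ and $\varphi_2,\chi_2$ with $\nu=-\mu$. Equation~(\ref{eq:basis}) then holds with $\rho_1=1$ and $\rho_2=(1+y)^{-n-\mu}$.

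\subsection{The overlap integral}

Define
\begin{equation}\label{eq:I}
I_n=\int_\eta^\infty\Phi\tilde\Phi\,dy,\qquad\ell=I_n/\Phi(\eta)^2 .
\end{equation}
Set $y=\eta+t\eta^{1-d/2}$. As a function of $t$, $S(y)+S(2\eta-y)-2S(\eta)$ is even and convex, and vanishes at $t=0$. It converges pointwise to $ct^2$ with $c>0$, so it exceeds $c|t|/2$ for $|t|\ge1$. Dominated convergence therefore applies to the integrals of $\Phi\tilde\Phi$ and $\phi\tilde\phi$. It shows that $\ell$ is asymptotic to a positive multiple of $\eta^{1-d/2}$. By Eq.~(\ref{eq:Sigma}), in all cases
\begin{equation}\label{eq:ell}
\ell\le Cv(\eta)/\eta .
\end{equation}
Expanding $\Sigma$ to second order about $\eta$, we also obtain
\begin{equation}\label{eq:laplace}
\int\phi\tilde\phi\,dy=\varsigma\,\R\Big[c_1^2\sqrt{\pi/\Sigma''(\eta)}\;e^{-2\Sigma(\eta)}\Big]+o(I_n).
\end{equation}
Here $\varsigma=1$ for $h_V$ and $h_K$, and $\varsigma=2$ for $h_+$ and $h_{\rm mix}$. In the last two cases there are also cross terms $\varphi_1\tilde\varphi_1^*$. They carry the phase $2t\eta^{1-d/2}\I\Sigma'(\eta)$, whose frequency in $t$ grows as $\eta^{d/2}$. They are $o(I_n)$ by the Riemann--Lebesgue lemma.

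Inserting Eq.~(\ref{eq:laplace}) in Eq.~(\ref{eq:overlap}) gives Eqs.~(\ref{eq:plus}), (\ref{eq:V}) and (\ref{eq:mix}). For $h_-$ we have $\sqrt V=y(1+\frac83Jy^2)^{1/2}+O(y^{-2})$, so Eq.~(\ref{eq:V}) becomes Eq.~(\ref{eq:minus}). For $h_K$ the eigenfunctions are Fock states. Their overlap is $(-1)^ne^{-2\eta^2}L_n(4\eta^2)$, with $L_n$ the Laguerre polynomial, and this gives Eq.~(\ref{eq:kerr}).

\section{Splitting}\label{app:split}

Here we prove Eq.~(\ref{eq:overlap}). Following Herring's idea \cite{Herring}, we express the splitting through the eigenfunctions at the midpoint $y=\eta$. We then control them there with a small relative error.

\subsection{Midpoint identity}

Let $u_\pm$ be the eigenfunctions of Appendix~\ref{app:dec} for $s=\pm1$. By Eq.~(\ref{eq:lag}),
\[
\partial_y[u_+,u_-]=\delta_nu_+u_--\Delta(u_-\tilde u_++u_+\tilde u_-).
\]
The last term is even about $y=\eta$. It drops out when we multiply by $\operatorname{sgn}(\eta-y)$ and integrate. Using Eq.~(\ref{eq:apriori}), we get
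\begin{equation}\label{eq:herring}
2[u_+,u_-](\eta)=\delta_n\int\operatorname{sgn}(\eta-y)\,u_+u_-\,dy=\delta_n[1+O(1/\eta)] .
\end{equation}

\subsection{Variation of constants}

For $u=u_s$ write $(h-e)u=F$, where $F=(E-e)u-s\Delta\tilde u$. The Cauchy data of $u$ have components $A_j=[u,\chi_j]$ along $\varphi_j$ and $B_j=[\varphi_j,u]$ along $\chi_j$. By Eq.~(\ref{eq:lag}),
\begin{equation}\label{eq:AB}
A_j(y)=A_j(0)+\int_0^y\chi_jF,\qquad B_j(y)=\int_y^\infty\varphi_jF .
\end{equation}
There is no term at infinity in $B_j$, because $\varphi_j$, cut off on the left, belongs to the domain of $h$.

Write $\phi=\sum_jc_j\varphi_j$. On $[-1,1]$, both $u-\phi$ and $(h-e)(u-\phi)=F$ are $O(1/\eta)$, by Eq.~(\ref{eq:apriori}). The interior estimate for a fixed ordinary differential operator then bounds the Cauchy data, so $A_j(0)=c_j+O(1/\eta)$. Equations~(\ref{eq:basis}) and (\ref{eq:AB}) and the monotonicity of $\rho_j$ give
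\begin{equation}\label{eq:rep}
|u-\phi|\le C\big[\Phi/\eta+(\mathcal A+\mathcal B)|F|\big]\qquad(y\ge0),
\end{equation}
where
\[
(\mathcal Af)(y)=\Phi(y)\int_0^y\frac{f}{v\Phi},\qquad
(\mathcal Bf)(y)=\frac1{v(y)\Phi(y)}\int_y^\infty\Phi f .
\]

\subsection{Weighted estimates}

We claim that, on $0\le y\le2\eta$,
\begin{equation}\label{eq:two}
(\mathcal A+\mathcal B)\Phi\le C\Phi\ln\eta,\qquad
(\mathcal A+\mathcal B)\tilde\Phi\le C(\Phi+\tilde\Phi)/\eta .
\end{equation}
The first inequality follows from $p\ge1$ and $\int_y^\infty\Phi^2\le\Phi(y)^2\int_0^\infty\Phi^2$.

For the second, note that $\tilde\Phi$ is nondecreasing. Equation~(\ref{eq:sub}) therefore gives $\mathcal A\tilde\Phi\le(\tilde\Phi/v)\int_0^\infty v\Phi$. For $y\ge\eta/2$ this is at most $C\tilde\Phi/\eta$. For $y\le\eta/2$ we use instead $\tilde\Phi(y)\le\Phi(y)\Phi(\eta)\le C\Phi(y)/\eta$.

To bound $\mathcal B\tilde\Phi$, we use that the increments of the convex function $S+\tilde S$ are nondecreasing. For $y\ge\eta$ this gives $\int_y^\infty\Phi\tilde\Phi\le\ell\,\Phi(y)\tilde\Phi(y)$, and so $\mathcal B\tilde\Phi\le\ell\tilde\Phi/v(\eta)$. For $y\le\eta$ the integral is at most $2\ell\Phi(\eta)^2$, while Eq.~(\ref{eq:sub}) gives $v(\eta)\Phi(\eta)^2\le Cv(y)\Phi(y)^2$. There we obtain $\mathcal B\tilde\Phi\le C\ell\Phi/v(\eta)$. Equation~(\ref{eq:ell}) completes the proof of Eq.~(\ref{eq:two}).

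\subsection{Relative error}

Let $M=\max\{1,\sup|u|/(\Phi+\tilde\Phi)\}$. It is finite for each $\eta$, since $u$ is bounded and $\Phi+\tilde\Phi\ge1$ outside $[0,2\eta]$. We have $|F|\le CM(\Phi+\tilde\Phi)$, so Eqs.~(\ref{eq:rep}) and (\ref{eq:two}) give
\[
|u|\le CM\big(\Phi\ln\eta+\tilde\Phi/\eta\big)
\]
on $[0,2\eta]$. Outside this interval the same bound follows from Eq.~(\ref{eq:apriori}). Inserting it in the definition of $F$ gives the improved estimate $|F|\le CM(\Phi/\eta+\tilde\Phi)\ln\eta$.

Put $\epsilon=\eta^{-1}\ln^2\eta$. A second use of Eqs.~(\ref{eq:two}) and (\ref{eq:rep}) gives, on $[0,2\eta]$,
\begin{equation}\label{eq:rel}
(\mathcal A+\mathcal B)|F|\le CM\epsilon(\Phi+\tilde\Phi),\qquad|u-\phi|\le CM\epsilon(\Phi+\tilde\Phi).
\end{equation}
The second bound extends to the whole line by Eq.~(\ref{eq:apriori}). Thus $M\le C+CM\epsilon$, and $M$ is bounded uniformly in $\eta$.

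For $y\ge\eta$ we have $\Phi\le\tilde\Phi$, and hence $F=-s\Delta\tilde\phi+O(\epsilon\tilde\Phi)$. Equations~(\ref{eq:AB}) and (\ref{eq:rel}) now give
\[
\rho_j(\eta)\,|A_j(\eta)-c_j|\le C\epsilon,\qquad
B_j(\eta)=-s\Delta\int_\eta^\infty\varphi_j\tilde\phi+O\big(\epsilon\rho_j(\eta)I_n\big).
\]
In particular $|B_j(\eta)|\le C\rho_j(\eta)I_n$. Labeling the coefficients by parity, we conclude that
\[
[u_+,u_-](\eta)=\sum_j\big(A_j^+B_j^--B_j^+A_j^-\big)=2\Delta\int_\eta^\infty\phi\tilde\phi+O(\epsilon I_n).
\]
The last integral is half the integral over the real line. Together with Eq.~(\ref{eq:herring}), this proves Eq.~(\ref{eq:overlap}).

\section{Bounds on the gap}\label{app:gap}

We now take $h=h_M$ or $h=h_{\rm ad}$. Both have the form $-\sum_jD_j\partial_j^2+\mathcal W(x)$, where $x=(y,q)$ or $x=y$, $D_y=1/4$, and $\mathcal W$ is smooth and bounded below. As for ordinary double wells \cite{Simon}, we combine a lower bound along a path \cite{Carmona} with an Agmon estimate \cite{Agmon}.

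\subsection{Positivity}

The semigroup $e^{-th}$ improves positivity and $R$ preserves it; positivity also underlies the harmonic result of Ref.~\cite{HH}. Splitting the Dyson series in $\Delta$ into even and odd orders gives $e^{-t(h\mp\Delta R)}=G_{\rm ev}\pm G_{\rm od}$. Both $G_{\rm ev}$ and $G_{\rm od}$ are symmetric and preserve positivity.

Let $u$ be a real normalized lowest eigenfunction of $h+\Delta R$, with positive part $u^+=\max(u,0)\ne0$. Set $\psi_t=e^{-th}u^+$, which is smooth and strictly positive for $t>0$. Using $|u|$ as a trial state in the other sector, we find
\begin{align}
e^{-tE_{0,-1}}-e^{-tE_{0,+1}}
&\ge\langle|u|,(G_{\rm ev}+G_{\rm od})|u|\rangle-\langle u,(G_{\rm ev}-G_{\rm od})u\rangle\nonumber\\
&\ge2\langle u^+,G_{\rm od}u^+\rangle
\ge\omega_q\int_0^t\langle\psi_{t'},R\psi_{t-t'}\rangle\,dt' .\label{eq:dyson}
\end{align}
Hence $\delta_0>0$ at every coupling. This step applies to $h_V$ as well.

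By Appendix~\ref{app:dec}, we can choose the sign of $u$ so that $u^+\to\phi_0$ in $L^2$ as $\eta\to\infty$. The semigroup is bounded from $L^2$ to $L^\infty$. Therefore $\psi_t\ge c$ on any fixed compact set, for $1\le t\le2$ and large $\eta$.

\subsection{Lower bound}

Fix a real normalized $\theta\in C_c^\infty$ that is even in each variable. Let $\gamma(t)$, $0\le t\le t_*=\ln\eta$, be a piecewise smooth path from a fixed point to the point $y=\eta$, $q=0$. Put $\theta_t(x)=\theta(x-\gamma(t))$ and $L=\ln\psi_{t_0+t}$, with $t_0\in[1,2]$. The heat equation and an integration by parts give
\[
\frac{d}{dt}\int\theta_t^2L=\sum_j\int\Big[D_j(\theta_t\partial_jL)^2+(\dot\gamma_j\theta_t-2D_j\partial_j\theta_t)\,\theta_t\partial_jL\Big]-\int\theta_t^2\mathcal W .
\]
We complete the square, use $\int\theta\,\partial_j\theta=0$, and integrate over $t$. The result is
\begin{equation}
\int\theta_{t_*}^2\ln\psi_{t_0+t_*}\ge-C-\mathcal S,\qquad
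\mathcal S=\int_0^{t_*}\!dt\,\Big[\sum_j\Big(\frac{\dot\gamma_j^2}{4D_j}+D_j\|\partial_j\theta\|^2\Big)+\int\theta_t^2\mathcal W\Big].
\end{equation}
The density $\theta_{t_*}^2$ is bounded and invariant under $R$. Jensen's inequality therefore gives
\[
\langle\psi_{t'},R\psi_{t''}\rangle\ge c\int\theta_{t_*}^2\,\psi_{t'}\,R\psi_{t''}\ge c\,e^{-2\mathcal S},
\qquad t',t''\in[t_*+1,t_*+2].
\]
Now take $t=2t_*+3$ in Eq.~(\ref{eq:dyson}). Its left side is at most $t\delta_0e^{-tE_{0,-1}}\le\eta^C\delta_0$, so
\begin{equation}\label{eq:low}
\ln\delta_0\ge-2\mathcal S-C\ln\eta .
\end{equation}

For a general medium choose the path $y=e^t$, $q=0$. Then $\int\theta_t^2\mathcal W\le y^2+C$, because $P$ is odd and $\theta$ is even. For $h_{\rm ad}$ the same bound follows from Eq.~(\ref{eq:concave}). Since $\int_0^{t_*}(\dot y^2+y^2)\,dt=\eta^2-1$, we have $\mathcal S\le\eta^2+C\ln\eta$. This proves Eq.~(\ref{eq:floor}).

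For $h_{\rm pol}$ choose $y=e^t$ and $q=\xi e^{t/3}\min\{1,\eta^{1/3}(t_*-t)\}$. Before the final time interval of length $\eta^{-1/3}$,
\begin{equation}\label{eq:path}
\int\theta_t^2\mathcal W=y^2-\alpha y^{4/3}+O(y^{2/3}),\qquad\dot q^2=O(y^{2/3}).
\end{equation}
During that interval, all terms other than $\dot y^2+y^2$ are $O(\eta^{4/3})$, and they contribute $O(\eta)$ to $\mathcal S$. For the corresponding $h_{\rm ad}$, the first relation in Eq.~(\ref{eq:path}) holds along the whole path by Eq.~(\ref{eq:E}). In both cases
\[
\mathcal S\le\eta^2-\tfrac34\alpha\eta^{4/3}+C\eta .
\]
Since $\frac32\alpha=\frac94(3\lambda^4/J_b)^{1/3}$, Eq.~(\ref{eq:low}) gives the lower bound in Eq.~(\ref{eq:pol}).

\subsection{Upper bound}

Let $u$ now be the normalized ground state of $h-\Delta R$, with energy $E$. Let $\omega(y)$ equal $\eta-y$ for $|y-\eta|\le1$ and $\operatorname{sgn}(\eta-y)$ elsewhere. It anticommutes with $R$, so
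\[
\langle\omega u,(h+\Delta R-E)\omega u\rangle=\tfrac14\|\omega'u\|^2 .
\]
Moreover $\|\omega u\|\to1$ by Eq.~(\ref{eq:apriori}). The variational principle gives
\begin{equation}\label{eq:strip}
\delta_0\le C\int_{|y-\eta|\le1}u^2 .
\end{equation}

Let $w\le\mathcal E$ be a continuous function that increases to infinity at large $y$. Fix $C_1\ge E+\Delta+1$, independent of $\eta$, and $y_1$ such that $w$ is increasing and exceeds $C_1$ for $y\ge y_1$. Define $\Theta=0$ for $y\le y_1$ and $\Theta=2\int_{y_1}^y\sqrt{w-C_1}$ for $y_1\le y\le\eta$, and extend $\Theta$ evenly about $\eta$. This function is bounded and Lipschitz, and it commutes with $R$. Thus
\[
\langle e^\Theta u,(h-\Delta R-E)e^\Theta u\rangle=\tfrac14\|\Theta'e^\Theta u\|^2 .
\]
Since $h-\Delta R\ge\mathcal E(y)-\Delta$, it follows that
\[
\int\big[\mathcal E-\Delta-E-\tfrac14\Theta'^2\big]e^{2\Theta}u^2\le0 .
\]
The bracket is at least $1$ for $y\ge y_1$. For $y<y_1$ it is bounded below and $\Theta=0$. Hence $\int e^{2\Theta}u^2\le C$, and Eq.~(\ref{eq:strip}) gives
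\begin{equation}\label{eq:up}
\ln\delta_0\le C-4\int_{y_1}^{\eta-1}\sqrt{w(y)-C_1}\,dy .
\end{equation}

Suppose that $P^2/W\to0$. From $(y-P)^2\ge(1-\varepsilon)y^2-P^2/\varepsilon$, we may take $w=(1-\varepsilon)y^2-C_\varepsilon$ for any $0<\varepsilon<1$. Equations~(\ref{eq:up}) and (\ref{eq:floor}) then give $\ln\delta_0\sim-2\eta^2$.

For the polariton model, Eq.~(\ref{eq:E}) allows $w=y^2-\alpha|y|^{4/3}$. Then $\sqrt{w-C_1}=y-\frac12\alpha y^{1/3}+O(y^{-1/3})$, and Eq.~(\ref{eq:up}) becomes
\[
\ln\delta_0\le-2\eta^2+\tfrac32\alpha\eta^{4/3}+C\eta .
\]
This is the upper bound in Eq.~(\ref{eq:pol}). Every step holds for both $h_M$ and $h_{\rm ad}$, so statements (i)--(iv) are proved.

\end{document}
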